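\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Mcal}{{\mathcal M}}
\newcommand{\dpr}{{\mathcal D}'}
\newcommand{\weakst}{\stackrel{\ast}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lip}{Lip}

\title[The Born-Infeld inclusion by finite lamination]{On the Born-Infeld differential inclusion: a proof by finite lamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without convex integration, of the theorem of M\"uller and Palombaro on weak* approximation by solenoidal fields with values in the Born-Infeld manifold. The same argument identifies all weak* limits of sequences of such fields.
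\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^3$ be bounded and open. We consider maps $V=(D,B,P,h)\in L^\infty(\Om;\R^{10})$ which solve the differential inclusion
\begin{equation}\label{inclusion}
\begin{cases}
\dv D=\dv B=0 & \text{in }\dpr(\Om),\\
V\in\Mcal & \text{a.e. in }\Om,
\end{cases}
\end{equation}
where $\Mcal\subset\R^{10}$ is the Born-Infeld manifold, given by
\begin{equation}\label{Ph}
P=D\wedge B,\qquad h=\sqrt{1+|D|^2+|B|^2+|P|^2}.
\end{equation}
The question is which maps are weak* limits of solutions.

Problems which couple a linear differential constraint with a pointwise one belong to the framework of Tartar \cite{tartar}; see also \cite{fon-muller}. Approximate solutions are classically obtained by lamination. To obtain exact solutions one usually adds an infinite iteration, namely convex integration \cite{gromov,muller-sverak}, or a Baire category argument \cite{dac-marc}. For solenoidal fields such schemes can be found in \cite{cgsw,delellis-szek,MP}.

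The solutions of \eqref{inclusion} are the bounded initial data of the Born-Infeld equations
\[
\partial_t D+\curl\Big(\frac{-B+D\wedge P}{h}\Big)=0,\qquad
\partial_t B+\curl\Big(\frac{D+B\wedge P}{h}\Big)=0 .
\]
Brenier \cite{brenier} embedded these equations in a system of ten conservation laws in which $P$ and $h$ are independent unknowns. He showed that the convex hull $\Mcal^c$ contains the set $\{h\ge 1+|D|+|B|+|P|\}$, so that it has interior points. He inferred that data of full dimension for the larger system arise from Born-Infeld data by weak completion. M\"uller and Palombaro made this precise as follows. A map is called \emph{piecewise constant} if it is constant on each of at most countably many disjoint open Lipschitz sets which cover $\Om$ up to a null set.

\begin{theorem}[{\cite[Theorem 1.1]{MP}}]\label{thm-MP}
Suppose that the bounded open set $\Om\subset\R^3$ has Lipschitz boundary and that $L\subset\Int(\Mcal^c)$ is compact. Let $F=(D,B,P,h)$ be a piecewise constant map with $F\in L$ a.e.\ and $\dv D=\dv B=0$ in $\dpr(\Om)$. Then there are solutions $V_j$ of \eqref{inclusion} such that $V_j\weakst F$ in $L^\infty(\Om;\R^{10})$.
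\end{theorem}

The proof in \cite{MP} constructs an in-approximation of $\Mcal$ by open sets, laminates infinitely many times, and obtains strong convergence of the iterates from a mollification estimate. Our purpose is to show that these three steps can be omitted. The reason is that $\Mcal$ is the graph of a map defined on the whole space of the constrained variables:
\begin{equation}\label{Phi}
\Mcal=\Phi(\R^6),\qquad
\Phi(D,B):=\Big(D,\,B,\,D\wedge B,\,\sqrt{1+|D|^2+|B|^2+|D\wedge B|^2}\Big).
\end{equation}
Hence $\Phi(D,B)$ is an exact solution of \eqref{inclusion} for \emph{every} bounded pair of divergence free fields. In particular, the boundary layers created by lamination need no repair. It is enough that they have small measure and that the fields stay bounded there.

The argument gives more than Theorem \ref{thm-MP}. For $R>0$ let $K_R$ be the convex hull of $\{\Phi(z):z\in\R^6,\ |z|\le R\}$.

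\begin{theorem}\label{thm-main}
Let $\Om\subset\R^3$ be bounded and open. A map $F=(D,B,P,h)\in L^\infty(\Om;\R^{10})$ is the weak* limit of a sequence of solutions of \eqref{inclusion} if and only if $\dv D=\dv B=0$ in $\dpr(\Om)$ and there is $R>0$ such that $F\in K_R$ a.e.
\end{theorem}

Section \ref{sec-lam} contains the two lemmas we need, and both theorems are proved in Section \ref{sec-weak}. In Section \ref{sec-average}, which is not needed for these proofs, we also recover the solutions with prescribed average of \cite[Theorem 4.12]{MP}.

The tools are standard, and we prove them in full. Sawtooth laminates and their iteration are classical, as is the truncation of a potential by a distance function; see \cite{muller-notes} for an account of laminates. The closest solenoidal versions of our lemmas are \cite[Lemmas 3.3, 3.6, 4.6]{MP} and \cite[Lemma 3.1]{cgsw}. The fact that any two states can be laminated and the final localization on small cells are taken from \cite{MP}. That paper also uses \eqref{Ph}, at the end of its iteration, to transfer strong convergence from $(D,B)$ to $(P,h)$. Our contribution is to use \eqref{Ph} from the start, in place of the iteration. This depends on the graph structure, and it does not replace the general convex integration result \cite[Theorem 3.8]{MP}.

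\section{Notation}

All norms are Euclidean, and $|U|$ is the Lebesgue measure of $U\subset\R^3$. We write $z=(z_D,z_B)\in\R^3\times\R^3=\R^6$, and apply $\dv$ and $\curl$ to an $\R^6$-valued field by applying them to its two parts. For $F\in\R^{10}$ we denote by $F'\in\R^6$ the vector of its first six components. Thus $\Phi(z)'=z$. The sets $K_R$ are compact and convex, they increase to $\Mcal^c$ as $R\to\infty$, and $|F'|\le R$ for $F\in K_R$.

For a bounded open set $U\subset\R^3$, possibly empty, we define the linear space
\[
X(U):=\{\curl A:\ A:\R^3\to\R^6\text{ is Lipschitz and }A=0\text{ outside }U\}.
\]
Every $w\in X(U)$ is bounded, has integral zero, and satisfies $\dv w=0$ in $\dpr(\R^3)$. Moreover $w=0$ a.e.\ outside $U$, because the gradient of a Lipschitz function vanishes a.e.\ on its zero set. No regularity of $\partial U$ is involved.

\section{Lamination for solenoidal fields}\label{sec-lam}

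We begin by mixing two arbitrary states.

\begin{lemma}\label{lem-two}
Let $z=\theta_1z_1+\theta_2z_2$, where $z_1,z_2\in\R^6$, $\theta_1,\theta_2>0$ and $\theta_1+\theta_2=1$. Let $U\subset\R^3$ be bounded and open. Then there are fields $w_n\in X(U)$ and disjoint open sets $U_n^1,U_n^2\subset U$ such that, for $k=1,2$,
\begin{align*}
&|w_n|\le|z_1-z_2|\quad\text{a.e.},\\
&z+w_n=z_k\quad\text{a.e. in }U_n^k,\\
&|U_n^k|\to\theta_k|U|\quad\text{as }n\to\infty.
\end{align*}
\end{lemma}

\begin{proof}
Put $a:=z_1-z_2$ and choose a unit vector $\xi\in\R^3$ orthogonal to both $a_D$ and $a_B$. Let $s$ be the $1$-periodic sawtooth function with $s(0)=0$, slope $\theta_2$ on $I_1:=(0,\theta_1)+\Z$ and slope $-\theta_1$ on $I_2:=(\theta_1,1)+\Z$. Then $0\le s\le1$. With $d(x):=\dist(x,\R^3\setminus U)$, the function
\[
u_n(x):=\min\big\{\tfrac1n\,s(n\,\xi\cdot x),\ d(x)\big\}
\]
is $1$-Lipschitz and vanishes outside $U$. Therefore
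\[
w_n:=\curl\big(u_n\,a_D\wedge\xi,\ u_n\,a_B\wedge\xi\big)
=\big(\nabla u_n\wedge(a_D\wedge\xi),\ \nabla u_n\wedge(a_B\wedge\xi)\big)
\]
belongs to $X(U)$, and $|w_n|\le|a|$. Set
\[
U_n^k:=\{x:\ d(x)>\tfrac1n,\ n\,\xi\cdot x\in I_k\}.
\]
On these sets $\nabla u_n=s'(n\,\xi\cdot x)\,\xi$. Since $\xi\wedge(b\wedge\xi)=b$ for $b\perp\xi$, we get $w_n=\theta_2a$ in $U_n^1$ and $w_n=-\theta_1a$ in $U_n^2$. This means that $z+w_n=z_k$ in $U_n^k$. Finally, $|\{0<d\le\frac1n\}|\to0$, and by the Riemann-Lebesgue lemma the periodic functions $\chi_{I_k}(n\,\xi\cdot x)$ converge weakly* to their mean value $\theta_k$. Hence $|U_n^k|\to\theta_k|U|$.
\end{proof}

Next we show that every point of $K_R$ is nearly the average of an exact solution. Each new lamination takes place only where the previous one is constant, so the $L^\infty$ bound does not deteriorate.

\begin{lemma}\label{lem-hull}
Let $F\in K_R$. For every bounded open set $U\subset\R^3$ and every $\e>0$ there is $w\in X(U)$ such that
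\begin{equation}\label{eq-hull}
|F'+w|\le3R\quad\text{a.e.},\qquad
\Big|\int_U\big(\Phi(F'+w)-F\big)\,dx\Big|\le\e .
\end{equation}
\end{lemma}

\begin{proof}
If $F=\Phi(z)$ with $|z|\le R$, take $w=0$. It thus suffices to prove that the points of $K_R$ for which the lemma holds form a convex set.

Suppose that it holds for $F_1,F_2\in K_R$, and let $F=\theta_1F_1+\theta_2F_2$ with $\theta_k>0$ and $\theta_1+\theta_2=1$. Given $U$, take $w_n$ and $U_n^k$ from Lemma \ref{lem-two} with $z_k=F_k'$. Then choose $v_n^k\in X(U_n^k)$ satisfying \eqref{eq-hull} for the point $F_k$, the set $U_n^k$ and $\e=1/n$. The field $\tilde w_n:=w_n+v_n^1+v_n^2$ lies in $X(U)$, and almost everywhere
\[
F'+\tilde w_n=
\begin{cases}
F_k'+v_n^k&\text{in }U_n^k,\quad k=1,2,\\
F'+w_n&\text{elsewhere.}
\end{cases}
\]
In both cases $|F'+\tilde w_n|\le3R$, since $|F'|\le R$ and $|w_n|\le2R$. The map $\Phi$ is bounded on $\{|z|\le3R\}$ and $|U\setminus(U_n^1\cup U_n^2)|\to0$, so
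\[
\int_U\Phi(F'+\tilde w_n)\,dx=|U_n^1|\,F_1+|U_n^2|\,F_2+o(1)\longrightarrow|U|\,F .
\]
Hence $w=\tilde w_n$ satisfies \eqref{eq-hull} for $n$ large.
\end{proof}

\section{Application to the Born-Infeld equations}

\subsection{Weak* approximation}\label{sec-weak}

It remains to apply Lemma \ref{lem-hull} on the cells of a fine grid.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Assume that $\dv F'=0$ and $F\in K_R$ a.e. Let $\mathcal Q_j$ be the finite family of nonempty intersections of $\Om$ with the open cubes of the grid $\frac1j\Z^3$. The average $F_Q$ of $F$ over $Q\in\mathcal Q_j$ lies in the compact convex set $K_R$. Let $w_Q\in X(Q)$ be given by Lemma \ref{lem-hull} for $F_Q$, with $\e=|Q|/j$, and define
\[
\bar F_j:=\sum_{Q\in\mathcal Q_j}F_Q\,\chi_Q,\qquad
w_j:=\sum_{Q\in\mathcal Q_j}w_Q,\qquad
V_j:=\Phi(F'+w_j).
\]
Then $V_j\in\Mcal$ a.e.\ and $\dv V_j'=\dv F'+\dv w_j=0$. Moreover $|\bar F_j'+w_j|\le3R$, and so $|F'+w_j|\le5R$. Thus the $V_j$ are uniformly bounded solutions of \eqref{inclusion}.

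To identify their limit, set $G_j:=\Phi(\bar F_j'+w_j)-\bar F_j$. Since $\Phi$ is Lipschitz on $\{|z|\le5R\}$, we have
\[
|G_j|\le C,\qquad |V_j-F-G_j|\le C\,|F-\bar F_j|,
\]
with $C$ depending only on $R$. The cell averages $\bar F_j$ converge to $F$ in $L^1(\Om)$: this is clear for uniformly continuous maps, and it follows in general because averaging is a contraction in $L^1$. By \eqref{eq-hull} we have $|\int_QG_j\,dx|\le|Q|/j$. If $\varphi$ is a Lipschitz function on $\Om$, comparing it on each $Q$ with one of its values there gives
\[
\Big|\int_\Om G_j\,\varphi\,dx\Big|\le\frac{|\Om|}{j}\Big(\|\varphi\|_{L^\infty}+\sqrt3\,C\Lip\varphi\Big).
\]
Therefore $\int_\Om(V_j-F)\,\varphi\,dx\to0$. As Lipschitz functions are dense in $L^1(\Om)$ and the $V_j$ are uniformly bounded, $V_j\weakst F$.

Conversely, let $V_j\weakst F$ be solutions of \eqref{inclusion}. By the uniform boundedness principle there is $R$ such that $|V_j'|\le R$ for all $j$. Hence $V_j=\Phi(V_j')\in K_R$ a.e. Since $K_R$ is closed and convex, this condition passes to the weak* limit, and so does $\dv V_j'=0$.
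\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-MP}]
Every point of $\Int(\Mcal^c)$ is interior to a simplex with vertices in $\Mcal^c$, and these finitely many vertices lie in some $K_R$. The increasing open sets $\Int(K_R)$ therefore cover the compact set $L$, so that
\begin{equation}\label{eq-L}
L\subset\Int(K_R)\quad\text{for some }R>0 .
\end{equation}
Now Theorem \ref{thm-main} applies.
\end{proof}

\subsection{Solutions with prescribed average}\label{sec-average}

At interior points the error $\e$ in Lemma \ref{lem-hull} can be removed by mixing five solutions. Together with \eqref{eq-L}, the following statement gives \cite[Theorem 4.12]{MP}, with vector potentials in place of skew symmetric ones.

\begin{corollary}
Let $\Om\subset\R^3$ be bounded and open, $F\in\Int(K_R)$ and $\delta>0$. There is a Lipschitz map $A:\R^3\to\R^6$, vanishing outside $\Om$, such that $|A|\le\delta$ and the solution $V:=\Phi(F'+\curl A)$ of \eqref{inclusion} satisfies
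\[
|V'|\le3R\quad\text{a.e.},\qquad\int_\Om V\,dx=|\Om|\,F .
\]
\end{corollary}

\begin{proof}
In the four-dimensional affine space $E:=\{Y\in\R^{10}:Y'=F'\}$ choose a simplex with vertices $Y_0,\dots,Y_4\in K_R$ which has $F$ in its relative interior. Lemma \ref{lem-hull}, applied to $Y_k$ on $Q:=(0,1)^3$, gives Lipschitz maps $A_k$ vanishing outside $Q$ such that $|F'+\curl A_k|\le3R$ and
\[
\tilde Y_k:=\int_Q\Phi(F'+\curl A_k)\,dx
\]
is as close to $Y_k$ as we wish. We have $\tilde Y_k\in E$, because $\curl A_k$ has integral zero. We may therefore arrange that $F=\sum_k\mu_k\tilde Y_k$ with $\mu_k>0$ and $\sum_k\mu_k=1$.

Cut $\Om$ by four parallel planes into open sets $\Om_0,\dots,\Om_4$ with $|\Om_k|=\mu_k|\Om|$. Fill each $\Om_k$, up to a null set, with disjoint dyadic cubes $y+rQ$ so small that $r\|A_k\|_{L^\infty}\le\delta$. Put $A(x):=rA_k((x-y)/r)$ on each such cube and $A:=0$ elsewhere. Every piece vanishes on the boundary of its cube, so $A$ is Lipschitz with constant at most $\max_k\Lip A_k$. The bounds on $A$ and $V'$ hold by construction, and
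\[
\int_\Om V\,dx=\sum_k|\Om_k|\,\tilde Y_k=|\Om|\,F .\qedhere
\]
\end{proof}

\end{document}
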